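# Double-well chimeras in a 2D lattice of cubic maps: exact coupling thresholds, periodic and chaotic attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytical treatment of the lattice of nonlocally coupled cubic maps in which double-well chimeras were found numerically. We prove that a typical distribution of the elements over the two wells is realized by a stable steady state inside the coupling window 0.360… < σ < 0.567…, and not outside it. At coupling radius 0.35, stable double-well chimeras exist arbitrarily close to σ = 2/3, and from this value on they are impossible. We also construct stable double-well chimeras of every period, including ones with phase clusters, and chaotic ones for a set of couplings of positive measure.

## Introduction

Ensembles of identical elements with nonlocal coupling can split into coherent and incoherent domains. Such patterns are called chimera states [2,3]. For coupled chaotic maps, Omelchenko et al. [4,5] related them to spatial chaos, and estimated the critical coupling from the local multiplier at a front.

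Bistable elements allow a further type of pattern. In simulations of a 100×100 lattice of cubic maps, Shepelev et al. [1] found *double-well chimeras*, whose incoherent domain is spread irregularly over two wells. They also found a stationary version, *double-well chimera death*, and combinations with other chimera types. They reported chimeras for about 0.35 < σ < 0.55. Related work on these states is also numerical [6,7].

Rigorous results concern other systems. Stable irregular states at weak coupling [8] and discontinuous fronts of nonlocal equations [9] are classical. The closest work is that of Herrmann et al. [10], who treat the same form of coupling on a chain with an *increasing* local map. They construct fronts, and further stable states at weak coupling or by switching a single site. The counterparts of our constants σ₊ and 2/3 appear there, and their criterion for the stability of a front under arbitrary perturbations requires σ < σ₊. For global coupling, chimeras of specially designed maps are known in the infinite-size limit [11]. Hénon-type attractors in the two-cluster reduction [12] have been observed numerically [13].

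Here we work with the non-monotone chaotic map of [1] on finite lattices. We obtain:

- the exact window in which typical well patterns are stable (Theorem 1);
- stable chimeras of all periods, with phase clusters (Theorem 2);
- the sharp upper threshold 2/3, whose proof requires stability beyond σ₊ (Theorems 3 and 5);
- chaotic double-well chimeras (Theorem 4);
- explicit families at the lattice size and couplings of [1] (Proposition 1).

No simulations are used. Decimal constants are values of elementary functions.

## 1. Model

The sites u form a periodic N×N lattice. Let K average over the B = 4R(R+1) other sites of the square of side 2R+1 centred at u. We assume 3 ≤ R < N/2 and write r = R/N. The system of [1], with α = 3 and β = 10, is

$$x(n+1)=Af(x(n)),\qquad A=(1-\sigma)I+\sigma K,\qquad f(x)=(3x-x^3)e^{-x^2/10}.\tag{1}$$

The map f is odd and has a maximum M = 1.8212… at c = 0.9359…. It is concave on [0,M], and

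$$f'(x)=\varphi(x^2),\qquad \varphi(U)=(3-3.6U+0.2U^2)e^{-U/10}.$$

We consider only states in the invariant cube |x_u| ≤ M. We use the following rounded values.

| x | 0.4 | 0.5 | 0.6 | 0.75 | 0.8 | 0.825 | 1.05 | 1.1 | 1.103 |
|---|---|---|---|---|---|---|---|---|---|
| f | 1.1180 | 1.3411 | 1.5280 | 1.7281 | 1.7710 | 1.7876 | 1.7844 | 1.7446 | 1.7417 |
| f′ | 2.3906 | 2.0603 | 1.6687 | 0.9815 | 0.7297 | 0.6001 | −0.6501 | −0.9420 | −0.9596 |

Write ‖·‖ for the maximum norm and ⟨·⟩ for the lattice mean. The neighbourhoods of adjacent sites u, v differ in at most 4R+4 sites, so

$$|(Ky)_u-(Ky)_v|\le \|y\|/R.\tag{2}$$

The eigenvalues of K are ((2R+1)²d₁d₂−1)/B, where d₁, d₂ ∈ [−1/3,1] are values of the normalized Dirichlet kernel. Hence

$$(1-1.37\sigma)I\le A\le I.\tag{3}$$

The Jacobian of (1) is AD, with D = diag f′(x_u). For σ ≤ 2/3 it is similar to the symmetric matrix $A^{1/2}DA^{1/2}$.

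A *pattern* is an array s of signs. An orbit *carries* s if s_u x_u > 0 for all sites and times. We speak of a double-well chimera when:

- s is constant on some domains, where adjacent values differ by O(1/R);
- s is irregular elsewhere, and adjacent sites in opposite wells stay a distance apart that does not shrink as R grows.

Put g = (1−σ)f. For 0 < σ < 2/3, g has one positive fixed point x₀, and f′(x₀) increases with σ. Define σ_± by f′(x₀) = ±1. The solutions of φ(U) = −1 and φ(U) = 1 are U ≈ 1.2318 and U ≈ 0.5569, which give

$$\sigma_-=0.360\ldots,\qquad \sigma_+=0.567\ldots$$

We also put σ₀ = 1−√3/M ≈ 0.049. At this coupling g²(c) = 0.

## 2. Main dynamical regimes

We begin with results valid for every coupling radius. If a pattern is locally balanced, each site follows g approximately. Since f′ is even, both wells have the same multiplier.

**Lemma 1.** Let y_n be a cycle of g in (0,√3) with minimal period p, and suppose Λ = ∏f′(y_n) satisfies |Λ| < 1. There are ε₀, C > 0, independent of N and R, with the following property. Give each site a sign s_u and a lag θ_u ∈ ℤ/p, and let E = {u : θ_u ≠ 0}. Suppose that ‖Ks‖ ≤ ε and ‖K1_E‖ ≤ ε, where ε ≤ ε₀. Then (1) has an exponentially stable p-cycle with

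$$|x_u(n)-s_uy_{n+\theta_u}|\le C\varepsilon .$$

Adjacent sites with equal signs and lags differ by at most C/R.

*Proof.* Put $z_u(n)=s_uy_{n+\theta_u}$. Then Kf(z(n)) = O(ε), so z(n) is an orbit up to errors O(ε).

Split the coordinates into those outside E and those in E. The columns of K indexed by E form an operator of norm at most ε. Up to O(ε), the Jacobian at z(n) is therefore block triangular. Its diagonal blocks are f′(y_n)A₀, with ‖A₀‖ ≤ 1, and $(1-\sigma)\,\mathrm{diag}f'(y_{n+\theta_u})$.

The product over one period has diagonal blocks of norm at most |Λ| and a bounded off-diagonal block. Give the coordinates in E a small fixed weight in the maximum norm. The product then has norm at most (1+|Λ|)/2+O(ε). Second derivatives are bounded independently of N and R. Thus the p-th iterate is a contraction of a ball of radius O(ε) about z(0).

By (2), the difference d between adjacent sites with equal signs and lags satisfies

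$$|d(n+1)|\le\big((1-\sigma)|f'(y_{n+\theta_u})|+O(\varepsilon)\big)|d(n)|+M/R .$$

The product of these factors over a period is less than one, which gives the last claim. ∎

**Theorem 1 (window of chimera death).** Let 0 < σ < 2/3 and σ ≠ σ_±. There is ε > 0, depending only on σ, such that every pattern with ‖Ks‖ ≤ ε satisfies:

(a) if σ₋ < σ < σ₊, it is carried by an exponentially stable steady state;

(b) otherwise, it is carried by no Lyapunov stable steady state.

In particular, prescribe coherent domains of any shape with at most εB/2 sites in total, and choose all other signs by independent fair coins. The probability that a stable steady state carries this pattern is at least $1-2N^2e^{-\varepsilon^2B/8}$ inside the window. Outside the window it is at most $2N^2e^{-\varepsilon^2B/8}$.

*Proof.* Part (a) is Lemma 1 with p = 1. The probability bounds follow from (a), (b) and Hoeffding's inequality applied at each site.

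For (b), let x be a stable steady state carrying s. The spectrum of AD lies in [−1,1], so −A⁻¹ ≤ D ≤ A⁻¹. Testing with the constant vector and with coordinate vectors gives

$$|\langle f'(x)\rangle|\le1,\qquad f'(x_u)\le(1-1.37\sigma)^{-1}.\tag{4}$$

*Case σ > σ₊.* Put P(x) = x−g(x). The steady-state equation is P(x) = σKf(x). Since σM < √3, it implies |x_u| < √3. Multiplying by s and averaging gives

$$\langle P(|x|)\rangle=\sigma\langle f(x)\,Ks\rangle\le M\varepsilon .$$

The function p(U) = P(√U) is convex on [0,3]. Indeed,

$$4U^{3/2}p''(U)=(1-\sigma)(3+4.2U-1.32U^2+0.04U^3)e^{-U/10}-1 .$$

This is positive, because 1−σ > 1/3 and $3e^{U/10}\le3+0.35U\le3+4.2U-1.32U^2+0.04U^3$ on [0,3].

At U₀ = x₀² we have p(U₀) = 0 and p′(U₀) > 0. Convexity therefore gives ⟨x²⟩ ≤ U₀+Mε/p′(U₀). The function φ is decreasing and convex on [0,3], so ⟨f′(x)⟩ ≥ f′(x₀)−O(ε). For small ε this contradicts (4).

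*Case σ < σ₋.* Here (4) gives f′(x_u) < 2, so |x_u| > 0.5. Also x₀ > 1.1. Let k_u be the slope of the chord of f between |x_u| and x₀. By concavity,

$$k_u\le (f(1.1)-f(0.5))/0.6<0.7 .$$

The deviation e = x−x₀s satisfies

$$(1-(1-\sigma)k)\,e=\sigma K(ke)+\sigma f(x_0)Ks .$$

For k ≤ 0.7 and σ ≤ 0.361 we have σ|k| ≤ 0.6(1−(1−σ)k) and 1−(1−σ)k ≥ 0.3. Hence ‖e‖ = O(ε), and ⟨f′(x)⟩ = f′(x₀)+O(ε) < −1. This again contradicts (4). ∎

Thus, at fixed r and large N, almost all of the $2^{N^2}$ patterns are realized inside the window and almost none outside. The window does not depend on r and is close to the range observed in [1].

**Theorem 2 (all periods).** For each p ≥ 2 there is an open interval of couplings on which Lemma 1 applies to a cycle of minimal period p.

Taking constant lags on the coherent domains and irregular lags on a further domain gives stable states that combine coherent, double-well and phase clusters.

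*Proof.* At σ₀ we have gᵖ(c) = 0 for all p ≥ 2. At the coupling where g(c) = 1.1, the table gives g²(c) > c. Hence there is a least σ₂ > σ₀ with g²(c) = c, and g(c) > c on (σ₀,σ₂].

Suppose $\sigma_{p-1}$ has been defined. At that value gᵖ(c) = g(c) > c. So there is a least $\sigma_p\in(\sigma_0,\sigma_{p-1})$ with gᵖ(c) = c.

By minimality, gʲ(c) < c at σ_p for 2 ≤ j < p. The cycle therefore has minimal period p. It lies in (0,√3) and has Λ = 0, so it persists with |Λ| < 1 for nearby σ. ∎

**Theorem 3 (no double-well chimeras at strong coupling).** Let 2/3 ≤ σ ≤ 1. If two adjacent sites have opposite signs at all large times, then

$$\limsup_{n\to\infty}|x_u(n)-x_v(n)|\le(48M/R)^{1/3}+M/R .$$

*Proof.* On [−M,M] we have |f(x)| ≤ 3|x|−|x|³/2. For d = |x_u|+|x_v| this gives |f(x_u)−f(x_v)| ≤ 3d−d³/8. By (2),

$$d(n+1)\le d(n)-d(n)^3/24+M/R .$$

Thus d falls by at least M/R whenever it exceeds (48M/R)^{1/3}. It never rises by more than M/R in one step. ∎

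## 3. Regimes for increasing coupling strength at fixed radius r = 0.35

### Weak coupling: chaotic double-well chimeras

Let L be odd, N = 10L and 2R+1 = 7L, so that r → 0.35 as L → ∞. We consider patterns that repeat an L×L cell. The cell may contain coherent domains of any shape together with a disordered part.

**Theorem 4.** There are m₀, L₀, t₀ > 0 with the following property. Let L ≥ L₀, and let s be such a pattern with |⟨s⟩| ≤ m₀. For a set of couplings of positive Lebesgue measure, the plane Π = {ts+w**1**} contains a compact forward invariant region such that:

1. t−|w| ≥ t₀ on the region, so its orbits carry s;
2. the region supports an SRB measure with a positive Lyapunov exponent, whose basin has positive area in Π;
3. all orbits starting in a neighbourhood of the region in the full phase space carry s and approach Π exponentially.

We use the following result.

**Berger's theorem** [15, main theorem]. There are a₀ > −2 and b > 0 such that, for every 𝔅: ℝ³ → ℝ² of C² norm less than b, the map

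$$(X,Y)\mapsto(X^2+a,0)+\mathfrak B(X,Y,a)$$

has an ergodic, physical SRB measure for a set of a of relative measure greater than 3/4 in [−2,a₀].

We reach this form by two rescalings. The second follows the usual scheme near a homoclinic tangency [14].

*Proof of Theorem 4.*

**Step 1. Reduction to a plane.** Let K̃ average over the full square, including its centre. Then A = (1−σ̃)I+σ̃K̃, with σ̃ = σ(1+1/B). In this proof we write σ for σ̃.

The square contains each site of the cell 49 times, so K̃s = m**1** with m = ⟨s⟩. Hence Π is invariant, and (1) acts on it by

$$(t,w)\mapsto\big((1-\sigma)f_+,\ f_-+\sigma mf_+\big),\qquad f_\pm=\tfrac12\big(f(t+w)\pm f(t-w)\big).$$

Let H be this map with m = 0. It commutes with w ↦ −w.

The error bounds in Steps 2 and 4 also hold for bounded complex values of the rescaled variables, with the parameter in a complex neighbourhood of its range. By Cauchy's estimates they hold for derivatives as well.

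**Step 2. First rescaling.** Take σ near σ₀. At the origin DH = diag(λ,3), where λ = 3(1−σ) and 1 < λ < 3 < λ². By Poincaré's linearization theorem there is an analytic map Ψ with

$$H\circ\Psi=\Psi\circ\mathrm{diag}(\lambda,3),\qquad D\Psi(0)=I .$$

It depends analytically on σ, commutes with the reflection, and extends to the plane by this equation.

Let τ₀ be the first positive number with Ψ(τ₀,0) = (c,0). Since f′ > 0 on [0,c), the matrix DΨ(τ₀,0) is diagonal with positive entries.

We have DH(c,0) = 0, and H²(c,0) = 0 at σ₀. In the coordinates Ψ, the map H² therefore sends (τ₀+τ,ω) to

$$\Big(\delta(\sigma)+k_1\omega^2+O(|\tau|^2+|\tau\omega^2|+|\omega|^4),\ \ k_2\tau\omega+O(|\tau^2\omega|+|\omega|^3)\Big).$$

Here δ(σ₀) = 0 and δ′(σ₀) > 0. Both k₁ and k₂ are positive multiples of f″(c)f′(g(c)) > 0.

The next n iterates multiply this by diag(λⁿ,3ⁿ). Put

$$\mu=3^nk_2(\tau_0-\lambda^n\delta),\qquad \tau=-\frac{T}{3^nk_2},\qquad \omega=\Big(\frac{\mu}{k_1k_2(3\lambda)^n}\Big)^{1/2}W .$$

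For large n, μ is an analytic coordinate on a short interval of σ close to σ₀. The map $H^{n+2}$ becomes

$$(T,W)\mapsto\big(\mu(1-W^2),\,-TW\big)+O\big((\lambda/3)^n\big).\tag{5}$$

During the n linear steps, the ratio of the second coordinate to the first is largest at the end, where it tends to zero. Hence |w| < t throughout the return.

The minus sign in (5) does not affect even iterates. We may therefore study the recurrence

$$W_{j+1}=\mu W_j(1-W_{j-1}^2).\tag{6}$$

**Step 3. A quadratic tangency.** The unstable curve of the zero solution of (6) is parametrized by an odd entire function ψ(ζ) = ζ+O(ζ³), analytic in μ, with

$$\psi(\mu\zeta)=\mu\psi(\zeta)\big(1-\psi(\zeta/\mu)^2\big).$$

We claim that for some μ_* the first maximum of ψ, at ζ₀ > 0, is nondegenerate, and that

$$\psi(\zeta_0)=1,\qquad 0<\psi(\mu_*\zeta_0)<1,\tag{7}$$

with the height of the maximum crossing 1 at μ_*.

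Let η = μ² ∈ [2.5,3.2], V(z) = ψ(√z)² and ∂ = z d/dz. Then

$$V(z)=z\prod_{j\ge2}\big(1-V(z\eta^{-j})\big)^2 .$$

Put q = ∂V/(1−V) and $E(z)=2\sum_{j\ge2}q(z\eta^{-j})$. Differentiation gives

$$\partial\log V=1-E,\qquad q=\frac{V(1-E)}{1-V},\qquad \partial q=\frac{V\big[(1-E)^2-(1-V)\partial E\big]}{(1-V)^2}.$$

For 0 < z ≤ 1/2 we have

$$0<V\le z,\qquad 0<q\le\frac z{1-z},\qquad 0<\partial q\le\frac z{(1-z)^2}.$$

Indeed, these bounds hold near zero. If they hold up to z/η², then 0 < E(z) < 0.29 and 0 < ∂E(z) < 0.32, and the formulas give them at z. The product also gives V(z) ≥ z(1−8z/15) on this interval.

It follows that ∂E > 0 on (0,η²/2], and

$$E(\eta^2/2)\ge2q(0.5)+2q(0.156)>2(0.41+0.11)>1 .$$

So V has exactly one critical point z₀ = η²ρ₀ in this interval, and it is a nondegenerate maximum.

We compare its height at the two ends of the range of η.

- For η = 2.5 and ρ ≤ 1/2, the first three factors give $V(\eta^2\rho)\le6.25\rho e^{-2.48\rho}<0.93$.
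- For η = 3.2, use V(η²ρ) ≥ η²ρ(1−ρη/(η−1))² at ρ = (η−1)/(3η). The right side equals 4η(η−1)/27 > 1.04.

The height is analytic in η, so it crosses 1 at some η_*. At this value,

$$1=E(z_0)\le\tfrac{10}3\,\frac{\rho_0}{1-\rho_0},$$

so ρ₀ ≥ 3/13 and V(ρ₀) > 0.2. The identity 1 = ηV(z₀/η)(1−V(ρ₀))² now gives 1.56/η < V(z₀/η) < 1. Therefore

$$0<V(\eta z_0)=\eta\big(1-V(z_0/\eta)\big)^2<\eta(1-1.56/\eta)^2<0.85 .$$

Since ψ(μ_*ζ₀) = μ_*(1−V(z₀/η)) > 0, this proves (7).

**Step 4. Second rescaling.** Near (ζ₀,0), use coordinates (ζ,v) defined by W₋₁ = ψ(ζ/μ) and W₀ = ψ(ζ)+v. They form a chart of the (T,W) plane, with T = μ(1−W₋₁²).

We have W₃ = μ²W₁(1−W₁²)(1−W₀²). By (7), the factor in front of 1−W₀² is positive. Expanding about the minimum ζ₁(μ) of W₃ at v = 0 gives

$$W_3=\Delta(\mu)+\kappa(\mu)(\zeta-\zeta_1)^2+O(|\zeta-\zeta_1|^3+|v|).$$

Here κ > 0, and Δ changes sign at μ_*. Also W₂ = O(W₃).

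Near zero, write $W_j=\psi(\zeta_j)$ and $W_{j-1}=\psi(\zeta_j/\mu)+d_j$ for j ≥ 3. Then (6) gives

$$\zeta_{j+1}=\mu\zeta_j\big(1+O(|d_j|^2+|d_j\zeta_j|)\big),\qquad d_{j+1}=O\big(|\zeta_j|(|d_j|^2+|d_j\zeta_j|)\big).$$

In a small fixed neighbourhood of zero, $|d_{j+1}|\le|\mu|^{-3}|d_j|$. If W₂ and W₃ are $O(\mu^{-k})$, the relative errors in ζ_j sum to $O(\mu^{-2k})$.

Suppose $\mu^kW_3$ is near ζ₁. After k further steps, of which only boundedly many lie outside that neighbourhood, the orbit returns to the chart at

$$\zeta'=\mu^kW_3+O(\mu^{-2k}),\qquad v'=O(\mu^{-3k}).$$

Take k odd, so that the return time k+3 is even, and put

$$\zeta=\zeta_1+\mu^{-k}X/\kappa,\qquad v=\mu^{-5k/2}Y,\qquad a=\kappa\mu^k(\mu^k\Delta-\zeta_1).$$

The return map becomes

$$(X,Y)\mapsto(X^2+a,0)+O(\mu^{-k/2}).\tag{8}$$

It remains to check that a is a valid parameter. The function Δ has a zero of finite order at μ_*. On the side where Δ > 0, the equation a = 0 has a solution μ_k exponentially close to μ_*. On a disc about μ_k of radius $C\mu_k^{-k}|\mu_k-\mu_*|$, we have

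$$a'(\mu)=\kappa\mu_k^{2k}\Delta'(\mu_k)(1+o(1)).$$

For large fixed C, the function a is thus a coordinate covering |a| ≤ 10.

**Step 5. The chaotic attractor.** Fix k large, then n large, and then m₀ small. By (5) and (8), an iterate of the true map on Π is C²-close to (X²+a,0) on [−4,4]³. Extend the error term to ℝ³ by composing it with a compression of each coordinate that is the identity on [−3,3]. Berger's theorem then applies.

The case 𝔅 = 0 shows that a₀ < −1. We keep the good parameters in the middle half of [−2,a₀], which still have positive measure.

For these a, choose ℓ between |a| and the positive fixed point of X²+a. The rectangle [−ℓ,ℓ]×[−1,1] is mapped into its interior. The only recurrent point outside it is the saddle that continues this fixed point. So the SRB measure lies in the rectangle.

The union of the images of the rectangle is the required region. This proves assertion 2. Assertion 1 follows from Step 2 and compactness, after reducing m₀ if necessary.

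**Step 6. Transverse stability.** At points of Π, both A and D are symmetric and preserve Π. They therefore preserve its orthogonal complement.

The nonconstant eigenvalues of K̃ are products of factors sin(0.7πj)/(7L sin(πj/10L)), not both equal to 1. For large L they have modulus below 0.37. Hence A has Euclidean norm at most 1−0.63σ on the complement of Π.

During one return (5), we have $|f'|=O((3\lambda)^{-n/2})$ at the first step. At the second step |f′| is bounded, and at the other n steps |f′| ≤ 3. The transverse derivative over the return is therefore at most

$$C\Big(\frac{1-0.63\sigma}{\sqrt{1-\sigma}}\Big)^n .$$

The ratio is less than 1 near σ₀. So this bound is below 1/2 for large n, and remains so for small m. A thin tube around the rectangle is then mapped into itself and contracted towards Π. This proves assertion 3. ∎

### Intermediate coupling: the 100×100 lattice

**Proposition 1.** Suppose that 0.45 ≤ s_u(As)_u ≤ 0.593 at every site. Then all initial states with s_u x_u ∈ [0.75,1.1] converge to one exponentially stable steady state carrying s.

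For N = 100 and R = 35, this gives:

- $2^{4488}$ chimera death states with four coherent 16×16 blocks, for every σ ∈ [0.44,0.51];
- $2^{1800}$ such states with four coherent 40×40 blocks, for σ = 0.5.

Adjacent sites differ by less than 0.053 within a well and by at least 1.5 between wells.

*Proof.* On [0.75,1.1] we have |f−1.775| ≤ 0.047 and |f′| < 0.99. The hypothesis therefore makes (1) a contraction of the stated box into itself. By (2), adjacent sites in one well differ by at most M/R.

Let b(i) equal 1 for 0 ≤ i < ℓ, equal −1 for 50 ≤ i < 50+ℓ, and vanish otherwise. On the four blocks put s = b(i)b(j). Tile the rest with horizontal dominoes, each filled freely by (+,−) or (−,+).

A coupling square cuts at most 71 dominoes. The dominoes and the omitted centre thus change Ks by at most 72/5040.

For ℓ = 16 this gives ‖Ks‖ ≤ 328/5040 < 0.075, which suffices for 0.44 ≤ σ ≤ 0.51.

For ℓ = 40, the sum of b over the 71 sites centred at i has modulus at most 29. It has the sign of b(i) when b(i) ≠ 0, and modulus at most 9 when b(i) = 0. Hence −0.07 < s_u(Ks)_u < 0.182, which suffices for σ = 0.5. ∎

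### Strong coupling: the threshold 2/3 is sharp

**Theorem 5.** There is σ₁ < 2/3 such that for each σ ∈ (σ₁,2/3) there is δ > 0 with the following property. Let R/N → 0.35 and let N be large. Take any pattern that is positive for δ < i/N < 1/2−δ, negative for 1/2+δ < i/N < 1−δ, and arbitrary on the two remaining strips. This pattern is carried by an exponentially stable steady state, which is a double-well chimera.

With Theorem 3, this shows that the supremum of couplings admitting stable double-well chimeras at r = 0.35 is exactly 2/3.

*Proof.* Let X(h) be the solution of X−g(X) = σh on the positive increasing branch, and put Φ = f∘X. For σ < 2/3 this branch extends analytically to small negative h. The derivative

$$\Phi'=\frac{\sigma f'(X)}{1-(1-\sigma)f'(X)}$$

is decreasing, so Φ is concave. At σ = 2/3 we have h = (3X−f(X))/2, and the table gives:

- Φ(0.042) > 1.11, Φ(0.137) > 1.52, Φ(0.315) > 1.77, Φ(0.345) > 1.787 and Φ(0.781) > 1.74;
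- Φ′ changes sign between 0.49 and 0.5;
- |Φ′| < 0.51 on [0.345,0.781], and Φ′ < −0.35 on [0.69,0.781];
- f′(X) > −0.96 on [0,0.781].

These strict inequalities persist for σ slightly below 2/3. Fix such a σ.

**Step 1. A stripe profile.** On the circle of length 1, let k average over [ξ−0.35,ξ+0.35]. We seek an odd function h with h(ξ+1/2) = −h(ξ) and

$$h=kF,\qquad F=\operatorname{sign}(h)\,\Phi(|h|).$$

By the symmetries, 0.7kF(ξ) is the integral of F over [|ξ−0.15|,ξ+0.15] for 0 ≤ ξ ≤ 1/4.

Consider continuous h with h(0) = 0 and

$$4.6\min(\xi,0.15)\le h(\xi)\le0.781\quad\text{on }[0,1/4].\tag{9}$$

Bounding Φ below by its chords gives, on [0,1/4],

$$F\ge1.62\ \text{ for }\xi\ge0.05,\qquad F\ge1.74\ \text{ for }\xi\ge0.07,\qquad \int_0^{1/4}(1.74-F)_+<0.024 .$$

Consequently 0.7kF is at least 3.24ξ on [0,0.1], at least 3.48ξ−0.024 on [0.1,0.15], and at least 0.498 on [0.15,0.25]. It is at most 0.3M. So kF again satisfies (9), and it has Lipschitz constant at most 2M/0.7 < 5.21. Schauder's theorem gives a solution h.

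**Step 2. The linearized profile.** Put G = Φ′(|h|) and dν = G dξ/0.7. Both have period 1/2. Split one period into J = [−0.075,0.075] and O = [0.075,0.425].

On [0,0.15] we have 0.7h′ = F(0.15+ξ)+F(0.15−ξ), and dν = dF/(0.7h′) wherever h′ > 0. Together with (9), this gives:

- On J, ν is positive, and ν(J) ≤ 2M/3.48 < 1.05.
- On O, |ν| has density below 0.73.
- On O, the positive part of ν lies in [0.075,0.11] and [0.39,0.425]. Each piece has mass at most (M−1.787)/3.26 < 0.011.
- On [0.15,0.35], −ν has density at least 0.5.

We claim that the operator w ↦ k(Gw) has no real eigenvalue μ ≥ 1. Let w be a real eigenfunction with ‖w‖ = 1. We may assume w(ξ+1/2) = ±w(ξ).

As ξ moves within J, the ends of the integration window stay in copies of O. Hence w varies on J by at most 0.73·0.3 < 0.22.

*Antiperiodic case.* Here

$$\mu w(\xi)=\int_{\xi-0.15}^{\xi+0.15}w\,d\nu .$$

Thus 1 ≤ 1.05 max_J|w|+0.22. After a change of sign, w ≥ 0.52 on J.

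The measure dF consists of Gh′dξ and a jump 2f(x₀) at zero, and k(dF) = h′. Pair the eigenvalue equation with dF over one period J∪O. Since k is symmetric,

$$(\mu-1)\int w\,dF=-2f(x_0)\,w(0)<0 .$$

On the other hand, dF is positive on J, so

$$\int w\,dF\ge0.52\cdot2\cdot1.787-0.51\cdot5.21\cdot0.35>0 .$$

This contradicts μ ≥ 1.

*Periodic case.* Now

$$\mu w(\xi)=\int_{J\cup O}w\,d\nu+\int_{\xi+0.15}^{\xi+0.35}w\,d\nu.\tag{10}$$

The copies of O contribute at most 0.73·0.55 < 0.41. Hence max_J|w| ≥ 0.28, and we may take w > 0 on J.

Put S = ∫_J w dν > 0. Let S(ξ) ∈ [0,S] be the contribution of the copies of J to the second integral in (10). Write p = max w and q = max(−w)₊. Then

$$p\le2S+0.044p+0.41q .$$

If q > 0, then also q ≤ −S+0.41p+0.044q. Together these give q ≤ −0.13S+0.23q, which is impossible. So w ≥ 0, and (10) gives p ≤ 2.1S/μ.

Let Z = ∫_O w dν₋, where ν₋ is the negative part of ν. By (10),

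$$\mu w(\xi)\ge S+S(\xi)-2Z .$$

Each point of J contributes to S(ξ) on a subinterval of [0.15,0.35] of length at least 0.125. Integrating over [0.15,0.35] therefore gives

$$\mu Z\ge0.5\,(0.325S-0.4Z),\qquad\text{so}\qquad Z\ge0.135S/\mu .$$

For ξ ∈ J, the second window in (10) lies in O and meets at most one positive piece of ν. Thus

$$\mu w(\xi)\le S-Z+0.033p\le S(1-0.065/\mu).$$

Integration over J against ν gives μ ≤ 1.05(1−0.065/μ). This is false for every μ ≥ 1, which proves the claim.

On the two-dimensional torus, the averaging operator 𝒦 acts on transverse Fourier modes as k times sin(0.7πj)/(0.7πj). These factors lie in [−1/π,1], and ‖kG‖ ≤ 2.1+0.41 < π. Hence 𝒦G also has no real eigenvalue μ ≥ 1.

**Step 3. Return to the lattice.** Put $H^0_{ij}=h(i/N)$, and for a field H let G_N = diag Φ′(s_uH_u). There is γ > 0 such that

$$\|(I-\theta KG_N)w\|\ge\gamma\|w\|\qquad(0\le\theta\le1)\tag{11}$$

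for all small δ, all large N, all admissible s, and all H with ‖H−H⁰‖ ≤ γ.

Suppose not, and take counterexamples w_N of norm 1 with δ, γ → 0 and N → ∞. By (2) and the Arzelà–Ascoli theorem, a subsequence converges uniformly to a nonzero continuous w. The coefficients G_N converge to G boundedly and almost everywhere. Hence w = θ𝒦Gw for some θ ∈ [0,1], contradicting Step 2.

The field H⁰ solves H = K[sΦ(sH)] up to an error O(δ)+o(1). Second derivatives are uniformly bounded, so (11) and the inverse function theorem give an exact solution within O(δ)+o(1) of H⁰. Then x = sX(sH) is a steady state carrying s.

Its values are bounded away from zero. By (2), adjacent sites of equal sign differ by O(1/R).

For stability, consider ((1−σ)I+θσK)D for 0 ≤ θ ≤ 1. Its spectrum is real, because the first factor is positive definite. At θ = 0 the spectrum lies below 1.

If 1 were an eigenvalue with eigenvector v, then w = θKDv would be a nonzero solution of w = θKG_N w. This is excluded by (11). So the spectrum of AD lies below 1. It lies above −1, because D > −I and 0 < A ≤ I. ∎

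## Conclusion

Double-well chimeras are permanent, stable states of the lattice (1). They can be stationary, periodic with any period, or chaotic.

Two thresholds govern the stationary ones. Typical well patterns are stable between σ₋ and σ₊, where the uniform mode has multiplier of modulus less than one. Chimeras with thin incoherent strips also exist arbitrarily close to σ = 2/3, well above the range seen on the 100×100 lattice. Lemma 1 uses only that K is an averaging operator satisfying (2), so the existence of these states does not depend on the lattice being two-dimensional.

Several questions remain open. We have not covered all couplings between σ₊ and σ₁. The chaotic attractors occupy narrow parameter windows near σ₀, and their statistical basin is established within the attracting plane Π only. We have not treated amplitude chimeras, or determined which state is selected by the random initial conditions used in [1].
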